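\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\capc}{\operatorname{cap}}

\begin{document}

\title{A Short Proof of Szeg\H{o}--Widom Asymptotics\\ on Compact Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
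\maketitle

\begin{abstract}
Lahiry recently proved Szeg\H{o}--Widom asymptotics for the Chebyshev problem on a finite union of analytic discs in a compact Riemann surface. We give a short, self-contained proof of the whole theorem, including the uniform convergence up to the boundary. It rests on the additive Cousin problem for two open sets and on one application of the Hahn--Banach theorem. It needs no Cauchy kernel, Neumann function, product formula or count of zeros.

The argument gives slightly more. The asymptotics of the norms and the locally uniform asymptotics hold for continuous weights, and under the original hypotheses the convergence up to the boundary is exponentially fast. The same Cousin problem also yields Lahiry's $n$-th root asymptotics for an arbitrary non-polar compact set.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Chebyshev problem in the plane}

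Among the monic polynomials of degree $n$, exactly one has least supremum norm on a given non-polar compact set $E\subset\C$. This is the Chebyshev polynomial $T_n$ of $E$. By the theorem of Fekete and Szeg\H{o}, $\|T_n\|_E^{1/n}$ tends to the logarithmic capacity $\capc(E)$; see \cite[Ch.~5]{Ransford}.

Faber \cite{Faber} obtained much more when $E$ is bounded by one analytic Jordan curve. The exterior conformal map $\Phi$ then continues a short way into $E$, where $|\Phi|<1$. Hence $\Phi^n$ is exponentially close to a polynomial, and one deduces that $T_n\sim\capc(E)^n\Phi^n$.

\subsection{Widom's theory}

If $E$ has several components, $\Phi$ is multivalued. Widom \cite[Thm.~8.3]{Widom69} showed that Faber's formula then acquires a factor $F_n$: the normalised bounded analytic function of least norm whose monodromy cancels that of $\Phi^n$. His proof begins with an explicit description of $F_n$ and of the solution of a dual problem, in terms of Green and Neumann functions.

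Later work includes the case of finitely many real intervals, due to Christiansen, Simon and Zinchenko \cite{CSZ}. Comparison with an $L^2$ problem for a well chosen probability measure is used by Buchecker, Eichinger and Zinchenko \cite{BEZ} for one Jordan region with a semicontinuous weight, and by Buchecker, Eichinger, Rubin and Wennman \cite{BERW} for an analytic arc.

\subsection{Compact Riemann surfaces}

Lahiry \cite{Lahiry} carried both the Fekete--Szeg\H{o} theorem and Widom's theorem over to a compact Riemann surface, with polynomials replaced by meromorphic functions having a single pole. (For related Chebyshev constants on algebraic curves, see \cite{LM,Rumely}.)

The proof of the Szeg\H{o}--Widom asymptotics in \cite{Lahiry}, the only one we know in positive genus, follows Widom's plan. It starts from $H^\infty$--$H^1$ duality for flat bundles \cite{Widom71}, builds Neumann functions by Hodge theory, counts the zeros of the extremal pair, and derives product formulas. Zeros near the boundary are then deleted, and trial functions are made with a Cauchy kernel whose extra poles must be removed. Convergence on the boundary requires in addition a derivative estimate and a lower bound for the dual measure of short arcs. Our purpose is to prove the theorem without these steps.

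\section{Statement of results}

\subsection{Capacity and the extremal problem}

Let $X$ be a compact Riemann surface of genus $g\ge0$, with a marked point $P$ and a local coordinate $\zeta$ centred at $P$. A meromorphic function $T$ on $X$ is \emph{admissible of order $n$} if it is holomorphic off $P$ and
\begin{equation}\label{eq:monic}
  T=\zeta^{-n}+O(\zeta^{-n+1})\qquad\text{at }P.
\end{equation}
We write $\|f\|_K=\sup_K|f|$. For a non-polar compact set $E\subset X\setminus\{P\}$, let $t_n(E)$ be the infimum of $\|T\|_E$ over the admissible functions of order $n$.

Let $g_E$ be the Green function, with pole at $P$, of the component of $X\setminus E$ containing $P$. The capacity of $E$ is given by
\begin{equation}\label{eq:cap}
  g_E=-\log|\zeta|-\log\capc(E)+o(1)\qquad\text{at }P.
\end{equation}
By Frostman's theorem this agrees with the definition by minimal energy used in \cite{Lahiry}. The following is \cite[Thm.~2.2]{Lahiry}.

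\begin{theorem}\label{thm:root}
For every non-polar compact $E\subset X\setminus\{P\}$ we have $t_n(E)^{1/n}\to\capc(E)$.
\end{theorem}

\noindent The proof is in \S\ref{sec:root}. The later sections do not depend on it.

\subsection{Widom theory on a bordered surface}

\begin{ass}\label{ass}
The set $E\subset X\setminus\{P\}$ is the union of disjoint embedded closed discs $E_1,\dots,E_p$ with real-analytic boundaries $\Gamma_1,\dots,\Gamma_p$. We put $Y=X\setminus E^\circ$ and $\Gamma=\partial Y$. The weight $\rho$ is positive and continuous on $\Gamma$.
\end{ass}

A \emph{character} of a domain containing $P$ is a homomorphism $\chi$ from its fundamental group to the unit circle. A \emph{section of character $\chi$} is a multivalued holomorphic function, with a chosen branch at $P$, which is multiplied by $\chi(c)$ on continuation along a loop $c$. Its modulus is single-valued. We call a section $f$ \emph{normalised} if $f(P)=1$.

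Let $H^\infty(\chi)$ be the space of bounded sections of character $\chi$ on $Y^\circ$. They have boundary values almost everywhere, and we put
\begin{equation}\label{eq:mu}
  \|f\|_\rho=\operatorname*{ess\,sup}_\Gamma\rho|f|,
  \qquad
  \mu(\rho,\chi)=\inf\bigl\{\|f\|_\rho:\ f\in H^\infty(\chi),\ f(P)=1\bigr\}.
\end{equation}
Let $\cA$ be the algebra of single-valued functions holomorphic in some neighbourhood of $Y$. A complex measure $\nu$ on $\Gamma$ \emph{represents $P$} if $\int h\,d\nu=h(P)$ for all $h\in\cA$. The next theorem contains everything we need about the problem \eqref{eq:mu}.

\begin{theorem}\label{thm:extremal}
Let Assumption~\ref{ass} hold, let $\chi$ be a character, and put $\mu=\mu(\rho,\chi)$.
\begin{enumerate}[(i)]
\item The infimum in \eqref{eq:mu} does not change if $f$ is required to be holomorphic in a neighbourhood of $Y$.
\item There are a normalised $F\in H^\infty(\chi)$ with $\rho|F|=\mu$ a.e.\ on $\Gamma$, and a positive measure $\lambda$ which represents $P$ and has the same null sets as arc length, such that
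\begin{equation}\label{eq:stability}
  \int_\Gamma|f-F|^2\rho^2\,d\lambda\le\|f\|_\rho^2-\mu^2
\end{equation}
for every normalised $f\in H^\infty(\chi)$. In particular, $F$ is the unique minimiser.
\item If $\rho$ is real analytic, then $F$ is holomorphic in a neighbourhood of $Y$.
\end{enumerate}
\end{theorem}

\noindent The proof is in \S\ref{sec:duality}.

Now let $\Phi=\exp(g_E+i\widetilde g_E)$, with the harmonic conjugate chosen so that $\capc(E)\,\zeta\,\Phi\to1$ at $P$. Let $\chi_n$ be the character of $\Phi^{-n}$, let $\mu_n=\mu(\rho,\chi_n)$, and let $F_n$ be the corresponding minimiser. For $n>2g$ put
\[
  M_{n,\rho}=\min\bigl\{\|T\|_\rho:\ T\text{ admissible of order }n\bigr\},
\]
and let $T_{n,\rho}$ be any function attaining the minimum. One exists because, by Riemann--Roch, the admissible functions form a non-empty affine space of finite dimension.

\begin{theorem}[Szeg\H{o}--Widom asymptotics]\label{thm:sw}
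Let Assumption~\ref{ass} hold, and put
\[
  W_n=\frac{M_{n,\rho}}{\capc(E)^n},
  \qquad
  \Delta_n=\frac{T_{n,\rho}}{\capc(E)^n\Phi^n}-F_n .
\]
\begin{enumerate}[(i)]
\item $W_n-\mu_n\to0$.
\item $\Delta_n\to0$ in $L^2(\Gamma)$ and locally uniformly on $Y^\circ$.
\item If $\rho$ is real analytic and the zeros of the $F_n$ stay away from $\Gamma$, then $\Delta_n\to0$ uniformly on $Y$. In fact $\limsup_n\|\Delta_n\|_Y^{1/n}<1$.
\end{enumerate}
\end{theorem}

\noindent The proof is in \S\ref{sec:sw}. This contains the main theorem of Lahiry \cite[Thm.~2.8]{Lahiry}, in which $\rho$ is real analytic throughout and no rate is stated.

The reason no formulas are needed is as follows. By \eqref{eq:stability}, convergence of the norms gives convergence of the functions, provided the measures $\lambda$ do not degenerate as the character moves. The Cousin problem which produces trial functions also shows that the Fourier coefficients of a measure representing $P$ decay exponentially in one direction. If the measure is positive, they decay in both directions. So the measures $\lambda$ have densities in a fixed compact family of analytic functions, and this compactness replaces their explicit description.

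\begin{remark}
Theorems~\ref{thm:root} and~\ref{thm:sw} are Lahiry's, apart from the small strengthenings in the latter; our contribution is the proof. Several of its ideas are old. Trial functions built from $\Phi^n$ go back to Faber and Widom. The sections of Lemma~\ref{lem:char}, and the expansion of a square against the dual measure, appear in \cite{Widom69} and \cite{Lahiry}. Existence, uniqueness and boundary regularity of minimisers are classical \cite{Read,Widom69,Widom71}, as is the structure of representing measures on a bordered surface \cite{AS,Royden}; we prove directly what we use. Passing from a dual extremal measure to a representing measure is a familiar device in the theory of uniform algebras (see \cite{Gamelin}), and it is standard to bound solutions of a Cousin problem by the open mapping theorem. The product formula and the range of $\mu(\rho,\cdot)$, which are separate results of \cite{Lahiry}, are neither used nor reproved here.
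\end{remark}

\section{Splitting and characters}\label{sec:tools}

We use three textbook theorems on Riemann surfaces.
\begin{enumerate}[(A)]
\item If $D$ is a divisor on $X$ with $\deg D>2g-2$, then $H^1(X,\cO_D)=0$ \cite[Thm.~17.16]{Forster}.
\item On a non-compact Riemann surface, every homomorphism from the fundamental group to $\C$ is the period map of a holomorphic differential \cite[Thm.~28.6]{Forster}.
\item Let $Z$ be a non-compact Riemann surface and $U\subset Z$ an open set such that $Z\setminus U$ has no compact component. Then every holomorphic function on $U$ is a locally uniform limit of holomorphic functions on $Z$ \cite[Thm.~25.5]{Forster}.
\end{enumerate}

\begin{lemma}\label{lem:split}
Let $X=U\cup V$ with $U,V$ open, let $Q\in X\setminus(U\cap V)$, and let $K\subset U\setminus\{Q\}$ and $L\subset V\setminus\{Q\}$ be compact, possibly empty. There is a constant $C$ such that every bounded holomorphic function $f$ on $U\cap V$ can be written as
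\[
  f=a+b,\qquad \|a\|_K+\|b\|_L\le C\|f\|_{U\cap V},
\]
where $a$ and $b$ are holomorphic on $U$ and $V$ respectively, apart from a possible pole of order at most $2g$ at $Q$.
\end{lemma}

\begin{proof}
Let $\cF=\cO_{2gQ}$. By (A) and the Mayer--Vietoris sequence, the map
\[
  \cF(U)\times\cF(V)\longrightarrow\cO(U\cap V),\qquad(a,b)\longmapsto a+b,
\]
is onto. It is a continuous linear map of Fr\'echet spaces, so it is open. The image of the set $\{\|a\|_K+\|b\|_L<1\}$ therefore contains every $f$ with $\|f\|_{U\cap V}\le1/C$, for some $C$. Now rescale.
\end{proof}

\begin{corollary}\label{cor:trial}
In Lemma~\ref{lem:split} take $Q=P\in U\setminus V$, and let $n>2g$. Suppose that $S$ is holomorphic on $U\setminus\{P\}$, is bounded on $U\cap V$, and has the expansion \eqref{eq:monic}. Then some admissible $T$ of order $n$ satisfies
\[
  \|T-S\|_K+\|T\|_L\le C\|S\|_{U\cap V},
\]
with $C$ independent of $n$ and $S$.
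\end{corollary}

\begin{proof}
Split $S=a+b$ on $U\cap V$, and put $T=S-a$ on $U$ and $T=b$ on $V$. Since $n>2g$, subtracting $a$ does not change the leading term at $P$.
\end{proof}

\begin{lemma}\label{lem:char}
Let $Z\ni P$ be a non-compact Riemann surface with $H_1(Z,\Z)\simeq\Z^d$. There are normalised zero-free sections $\psi_\theta$ on $Z$, indexed by $\theta\in[0,1]^d$, such that every character is the character of some $\psi_\theta$, and $|\psi_\theta(x)|$ is continuous in $(\theta,x)$.
\end{lemma}

\begin{proof}
By (B) there are holomorphic differentials $\eta_1,\dots,\eta_d$ dual to a basis of $H_1(Z,\Z)$. Take $\psi_\theta(x)=\exp\bigl(2\pi i\sum_k\theta_k\int_P^x\eta_k\bigr)$.
\end{proof}

In particular $|\psi_\theta|^{\pm1}$ is bounded on compact subsets of $Z$, uniformly in $\theta$.

\section{Proof of Theorem~\ref{thm:root}}\label{sec:root}

Let $\Omega$ be the component of $X\setminus E$ containing $P$, and let $Z\Subset\Omega$ be a smoothly bounded domain containing $P$. Write its Green function as $G=-\log|\zeta|-\log c+o(1)$ at $P$. As $Z$ exhausts $\Omega$, the functions $G$ increase to $g_E$, and so $c\to\capc(E)$.

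If $T$ is admissible of order $n$, then $\log|T|-nG$ is subharmonic on $Z$ with value $n\log c$ at $P$. Hence $c^n\le\|T\|_{\partial Z}$. Letting $Z$ exhaust $\Omega$ gives $\capc(E)^n\le\|T\|_E$, so $\capc(E)^n\le t_n(E)$.

For the upper bound, fix $Z$ and $\varepsilon>0$. By Lemma~\ref{lem:char} we can choose $\theta_n$ and the conjugate $\widetilde G$ so that
\[
  S_n=c^ne^{n(G+i\widetilde G)}\psi_{\theta_n}
\]
is single-valued on $Z$ and satisfies \eqref{eq:monic}. Apply Corollary~\ref{cor:trial} with $U=\{G>\varepsilon\}$, $V=X\setminus\{G\ge2\varepsilon\}$ and $L=E$. Since $U\cap V=\{\varepsilon<G<2\varepsilon\}$ is relatively compact in $Z$, we obtain $t_n(E)\le Cc^ne^{2n\varepsilon}$ with $C$ independent of $n$. Thus $\limsup_nt_n(E)^{1/n}\le ce^{2\varepsilon}$. Let $\varepsilon\to0$ and let $Z$ exhaust $\Omega$.\qed

\section{Preliminary constructions}\label{sec:prelim}

\subsection{Coordinates near the boundary}

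From here on Assumption~\ref{ass} is in force. Since $\Gamma_j$ is analytic, a conformal map $z_j$ of $E_j$ onto the closed unit disc extends by reflection to a coordinate on a larger disc $\{|z_j|\le R\}$. We take $R>1$ so close to $1$ that these discs are disjoint and omit $P$. Writing $z$ for all the $z_j$ at once, we set
\[
  V_t=\{|z|<t\},\qquad Y_t=X\setminus\{|z|\le t\},\qquad A(t,t')=\{t<|z|<t'\}.
\]
Thus $V_t$ consists of $p$ discs and $A(t,t')$ of $p$ annuli. We have $Y_1=Y^\circ$, and $Y_t\supset Y$ for $t<1$. All the $Y_t$ have the same fundamental group, and $\psi_\theta$ will denote the sections of Lemma~\ref{lem:char} on $Y_0$.

The reflection $g_E(z)=-g_E(1/\bar z)$ continues $\Phi$ to $Y_{1/R}$, with
\begin{equation}\label{eq:Phi}
  |\Phi|=1\ \text{ on }\Gamma,\qquad 0<|\Phi|<1\ \text{ on }A(1/R,1).
\end{equation}

Let $m$ be the measure $|dz|/2\pi$ on $\Gamma$. A bounded section $f$ on $Y^\circ$ has non-tangential limits $m$-a.e.\ by Fatou's theorem, and the subharmonic function $|f|^2$ is majorised by the Poisson integral of its boundary values; see \cite[Ch.~IV]{Heins}. Hence
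\begin{equation}\label{eq:poisson}
  \|f\|_{Y^\circ}=\operatorname*{ess\,sup}_\Gamma|f|,
  \qquad
  \|f\|_K^2\le C_K\int_\Gamma|f|^2\,dm\quad(K\Subset Y^\circ),
\end{equation}
where $C_K$ does not depend on $f$ or on its character.

\subsection{Representing measures and dilations}

Fix $1<r<s<R$. In the next two proofs we apply Lemma~\ref{lem:split} with
\begin{equation}\label{eq:cover}
  U=Y_r,\qquad V=V_s,\qquad K=\{P\},\qquad L=\Gamma,
\end{equation}
and with $Q$ the point $z_1=0$. Note that $U\cap V=A(r,s)$.

\begin{lemma}\label{lem:rep}
\leavevmode
\begin{enumerate}[(i)]
\item There is a constant $C$ such that every complex measure $\nu$ representing $P$ satisfies
\[
  \Bigl|\int_{\Gamma_j}z^{-k}\,d\nu\Bigr|\le C\|\nu\|\,r^{-k}\qquad(k\ge0,\ 1\le j\le p).
\]
\item Every positive measure representing $P$ has the form $\varphi\,dm$, where $\varphi$ is holomorphic on $A(1/r,r)$ and has only isolated zeros. The set $\cR$ of these densities is compact for locally uniform convergence on $A(1/r,r)$.
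\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $f$ on $A(0,s)$ to be $z^{-k}$ on the $j$-th component and $0$ on the others. Split $f=a+b$ on $A(r,s)$, so that $|a(P)|+\|b\|_\Gamma\le Cr^{-k}$. The function equal to $a$ on $Y_r$ and to $f-b$ on $A(0,s)$ belongs to $\cA$. Therefore
\[
  \int_\Gamma f\,d\nu=a(P)+\int_\Gamma b\,d\nu .
\]
This gives the estimate, because $\|\nu\|\ge\nu(\Gamma)=1$.

(ii) Let $\lambda\ge0$ represent $P$. It has mass one, and its Fourier coefficients $c_k=\int_{\Gamma_j}z^{-k}d\lambda$ satisfy $c_{-k}=\overline{c_k}$. By (i), $|c_k|\le Cr^{-|k|}$ for all $k\in\Z$. So $\lambda$ has the density $\varphi=\sum_kc_kz^k$ on $\Gamma_j$, and $\varphi$ is holomorphic on $A(1/r,r)$ with local bounds independent of $\lambda$. A locally uniform limit of such densities is again non-negative on $\Gamma$ and again represents $P$. Thus $\cR$ is compact by Montel's theorem.

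It remains to exclude that $\varphi$ vanishes identically on the $j$-th annulus, that is, that $\lambda(\Gamma_j)=0$. Apply (C) on $X\setminus\{z_j=0\}$ to the function equal to $1$ on a small disc about $P$ and to $0$ on the discs $\{|z_i|<r\}$, $i\ne j$. We obtain $h\in\cA$ with $|h(P)|>1/2$ and $|h|<1/2$ on $\Gamma\setminus\Gamma_j$. Since $h(P)=\int h\,d\lambda$, it follows that $\lambda(\Gamma_j)>0$.
\end{proof}

\begin{lemma}\label{lem:dilate}
Let $f$ be a bounded single-valued holomorphic function on $Y^\circ$. There are $h_t\in\cA$ such that, as $t\downarrow1$, $h_t(P)\to f(P)$ and $h_t\to f$ boundedly $m$-a.e.\ on $\Gamma$.
\end{lemma}

\begin{proof}
For $1<t<R/s$, split $f(tz)-f(z)=a_t+b_t$ on $A(r,s)$. The left side tends to zero uniformly there, so $|a_t(P)|+\|b_t\|_\Gamma\to0$. Put $h_t=f+a_t$ on $Y_r$ and $h_t=f(tz)-b_t$ on $A(1/t,s)$. The two definitions agree on the overlap, and $f(tz)\to f(z)$ a.e.\ on $\Gamma$ by Fatou's theorem.
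\end{proof}

\section{Duality and the proof of Theorem~\ref{thm:extremal}}\label{sec:duality}

Choose $\psi_\theta$ of character $\chi$. Dividing all sections by $\psi_\theta$ and replacing $\rho$ by $\rho|\psi_\theta|$, we may assume that $\chi$ is trivial. The new weight is real analytic if $\rho$ is.

\begin{proof}[Proof of (i) and (ii)]
Let $\mu'$ be the infimum of $\|f\|_\rho$ over normalised $f\in\cA$, so that $\mu'\ge\mu\ge\min\rho>0$. The functional $\rho f\mapsto\mu'f(P)$ has norm one on the subspace $\rho\cA$ of $C(\Gamma)$. By the Hahn--Banach and Riesz representation theorems, there are a probability measure $\lambda$ on $\Gamma$ and a Borel function $u$ with $|u|=1$ such that
\begin{equation}\label{eq:HB}
  \mu'f(P)=\int\rho f\,\bar u\,d\lambda\qquad(f\in\cA).
\end{equation}
For normalised $f$, expanding the square and using \eqref{eq:HB} gives
\begin{equation}\label{eq:square}
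  \int|\rho f-\mu'u|^2\,d\lambda=\int|\rho f|^2\,d\lambda-\mu'^2\le\|f\|_\rho^2-\mu'^2 .
\end{equation}
Take normalised $f_k\in\cA$ with $\|f_k\|_\rho\to\mu'$. By \eqref{eq:square}, $\rho f_k\to\mu'u$ in $L^2(\lambda)$. For $h\in\cA$, put $f=hf_k$ in \eqref{eq:HB} and let $k\to\infty$. The result is $h(P)=\int h\,d\lambda$, so $\lambda$ represents $P$. By Lemma~\ref{lem:rep}(ii), $d\lambda=\varphi\,dm$ with $\varphi\in\cR$, and $\lambda$ has the same null sets as $m$.

Lemma~\ref{lem:dilate} and dominated convergence now extend \eqref{eq:HB} to all bounded holomorphic $f$ on $Y^\circ$. Hence \eqref{eq:square} holds for all such $f$ that are normalised. In particular they satisfy $\|f\|_\rho\ge\mu'$. So $\mu'=\mu$, which is (i).

Let $v$ be the harmonic extension of $1/\rho$ to $Y$. By the maximum principle $|f_k|\le\|f_k\|_\rho\,v$. A subsequence of $(f_k)$ therefore converges locally uniformly on $Y^\circ$ to a normalised $F$ with $|F|\le\mu v$, and so $\|F\|_\rho\le\mu$. Taking $f=F$ in \eqref{eq:square} shows that $\rho F=\mu u$ a.e. Thus $\rho|F|=\mu$ a.e., and \eqref{eq:square} becomes \eqref{eq:stability}. Any other minimiser agrees with $F$ a.e.\ on $\Gamma$, hence everywhere by \eqref{eq:poisson}.
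\end{proof}

\begin{proof}[Proof of (iii)]
Extend $\rho$ holomorphically to a neighbourhood of $\Gamma$. For small $\delta>0$ the function $w=\rho^2\varphi F$ is bounded and holomorphic on $A(1,1+\delta)$. Write $w=\sum_kc_kz^k$ on the $j$-th annulus; the $c_k$ are also the Fourier coefficients of its boundary values on $\Gamma_j$. Since $u=\rho F/\mu$, identity \eqref{eq:HB} says that $\mu^{-2}\,\overline w\,dm$ represents $P$. By Lemma~\ref{lem:rep}(i),
\[
  \overline{c_{-k}}=\int_{\Gamma_j}z^{-k}\,\overline w\,dm=O(r^{-k}),\qquad k\to+\infty .
\]
So the Laurent series of $w$ converges on $A(1/r,1+\delta)$, and $F=w/(\rho^2\varphi)$ is meromorphic across $\Gamma$. It has no pole on $\Gamma$, because it is bounded on $Y^\circ$.
\end{proof}

\section{Szeg\H{o}--Widom asymptotics}\label{sec:sw}

Write $\kappa=\capc(E)$, and let $C$ denote constants independent of $n$. The section
\[
  \cT_n=T_{n,\rho}\,(\kappa\Phi)^{-n}
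\]
is holomorphic on $Y_{1/R}$, is normalised, has character $\chi_n$, and satisfies $\|\cT_n\|_\rho=W_n$. Hence $W_n\ge\mu_n$. Since $\Delta_n=\cT_n-F_n$, inequality \eqref{eq:stability} gives densities $\varphi_n\in\cR$ with
\begin{equation}\label{eq:key}
  \int_\Gamma|\Delta_n|^2\rho^2\varphi_n\,dm\le W_n^2-\mu_n^2 .
\end{equation}

For an upper bound on $W_n$, let $1/R<\alpha<\beta<1$, and let $H$ be a bounded normalised section of character $\chi_n$ on $Y_\alpha$. Then $S=(\kappa\Phi)^nH$ is single-valued and satisfies \eqref{eq:monic}. Corollary~\ref{cor:trial}, with $U=Y_\alpha$, $V=V_\beta$ and $K=\Gamma$, together with \eqref{eq:Phi}, gives
\begin{equation}\label{eq:upper}
  W_n\le\|H\|_\rho+Cq^n\|H\|_{A(\alpha,\beta)},
  \qquad q:=\|\Phi\|_{A(\alpha,\beta)}<1 .
\end{equation}
Here $C$ depends on $\alpha$ and $\beta$ but not on $H$.

Choose $\theta_n$ so that $\psi_{\theta_n}$ has character $\chi_n$. Then $\mu_n\le\|\psi_{\theta_n}\|_\rho\le C$, so the $F_n$ are uniformly bounded on $Y^\circ$.

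Each assertion of Theorem~\ref{thm:sw} has the form $x_n\to0$ or $\limsup x_n^{1/n}<1$, with $x_n\ge0$. Such an assertion holds as soon as every subsequence has a further subsequence along which it holds. Since the cube of parameters $\theta$ and the set $\cR$ are compact, we may therefore let $n$ run through a subsequence along which
\begin{equation}\label{eq:subseq}
  \theta_n\to\theta,\qquad\varphi_n\to\varphi\in\cR .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sw}: Part I}

We prove (i) and (ii). Let $\chi$ be the character of $\psi_\theta$, and put $\mu=\mu(\rho,\chi)$. Multiplication by $\psi_{\theta_n}/\psi_\theta$ maps the normalised elements of $H^\infty(\chi)$ bijectively onto those of $H^\infty(\chi_n)$. The modulus of this factor tends to $1$ locally uniformly on $Y_0$, so $\mu_n\to\mu$.

Let $H$ be any normalised section of character $\chi$ which is holomorphic in a neighbourhood of $Y$. It is bounded on $Y_\alpha$ for some $\alpha\in(1/R,1)$. Applying \eqref{eq:upper} to $H\psi_{\theta_n}/\psi_\theta$ gives $\limsup W_n\le\|H\|_\rho$. By Theorem~\ref{thm:extremal}(i) we get $\limsup W_n\le\mu$. As $W_n\ge\mu_n\to\mu$, this proves (i).

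It follows that the $\Delta_n$ are uniformly bounded on $\Gamma$ and that the right side of \eqref{eq:key} tends to zero. Since $\varphi_n\to\varphi$ uniformly on $\Gamma$, we obtain $\int|\Delta_n|^2\varphi\,dm\to0$. But $\varphi>0$ on $\Gamma$ outside a finite set. So $|\Delta_n|\to0$ in measure, and by boundedness in $L^2(m)$. Now \eqref{eq:poisson} gives locally uniform convergence on $Y^\circ$, which proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:sw}: Part II}

We prove (iii). We may assume $R$ was chosen so close to $1$ that $\rho$ extends to a zero-free holomorphic function on $A(1/R,R)$, and that no $F_n$ vanishes in $A(1,R)$.

\medskip\noindent\emph{The norms converge exponentially fast.}
By Theorem~\ref{thm:extremal}, $F_n$ is holomorphic across $\Gamma$ and $\rho|F_n|=\mu_n$ there. Hence
\begin{equation}\label{eq:reflect}
  F_n(z)=\frac{\mu_n^2}{\rho(z)^2\,\overline{F_n(1/\bar z)}}
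\end{equation}
on $\Gamma$, and so also near $\Gamma$, branches being continued along radii. This formula continues $F_n$ holomorphically to $Y_{1/R}$.

The single-valued functions $F_n/\psi_{\theta_n}$ are uniformly bounded on the connected set $Y^\circ$ and equal $1$ at $P$. By Hurwitz's theorem, none of their normal limits vanishes in $A(1,R)$. So $|F_n|$ is bounded away from zero on compact subsets of $A(1,R)$, uniformly in $n$. By \eqref{eq:reflect}, the $F_n$ are uniformly bounded on compact subsets of $A(1/R,1)$. Fix $1/r<\alpha<\beta<1$ and take $H=F_n$ in \eqref{eq:upper}. We get
\begin{equation}\label{eq:fast}
  0\le W_n-\mu_n\le Cq^n .
\end{equation}

\medskip\noindent\emph{The error stays small slightly beyond $\Gamma$.}
For $\alpha\le t\le1$ put
\[
  I_n(t)=\int_\Gamma\bigl|(\Delta_n\varphi_n)(tz)\bigr|^2\,dm(z).
\]
Since $0\le\varphi_n\le C$ on $\Gamma$, inequalities \eqref{eq:key} and \eqref{eq:fast} give $I_n(1)\le Cq^n$. By the maximum principle $|T_{n,\rho}|\le C\kappa^n$ on $E$, so $|\cT_n|\le C|\Phi|^{-n}$ on the circles $|z|=\alpha$. As $F_n$ and $\varphi_n$ are uniformly bounded on these circles, $I_n(\alpha)\le CB^n$ for some constant $B>1$.

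On each annulus, $\Delta_n\varphi_n$ has an expansion $\sum_kc_kz^{k+\tau}$, where the real number $\tau$ accounts for the monodromy. By Parseval's identity, $I_n(t)$ is the sum over all the annuli of the terms $|c_k|^2t^{2(k+\tau)}$. H\"older's inequality therefore gives the three-circles estimate
\[
  I_n(\alpha^\varepsilon)\le I_n(1)^{1-\varepsilon}I_n(\alpha)^\varepsilon
  \le C\bigl(q^{1-\varepsilon}B^\varepsilon\bigr)^n,
  \qquad0<\varepsilon<1 .
\]
Choose $\varepsilon$ so that $q_1:=q^{1-\varepsilon}B^\varepsilon<1$ and so that the limit $\varphi$ in \eqref{eq:subseq} has no zero on the circles $|z|=t:=\alpha^\varepsilon$. This is possible because the zeros of $\varphi$ are isolated. For large $n$ the $|\varphi_n|$ are then uniformly bounded away from zero on these circles, and hence
\[
  \int_\Gamma|\Delta_n(tz)|^2\,dm(z)\le Cq_1^n .
\]
The circles $|z|=t$ form the boundary of $Y_t$, and $Y$ is a compact subset of $Y_t$. Applying \eqref{eq:poisson} on $Y_t$ in place of $Y^\circ$ gives $\|\Delta_n\|_Y^2\le Cq_1^n$. This proves (iii).\qed

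\begin{thebibliography}{99}

\bibitem{AS}
P.~R. Ahern and D.~Sarason, \emph{On some hypo-Dirichlet algebras of analytic functions}, Amer. J. Math. \textbf{89} (1967), 932--941.

\bibitem{BERW}
B.~Buchecker, B.~Eichinger, O.~Rubin and A.~Wennman, \emph{Chebyshev polynomials on a Jordan arc}, arXiv:2608.13445 (2026).

\bibitem{BEZ}
B.~Buchecker, B.~Eichinger and M.~Zinchenko, \emph{Asymptotics of $L^r$ extremal polynomials for $0<r\le\infty$ on $C^{1+}$ Jordan regions}, arXiv:2502.17616 (2025).

\bibitem{CSZ}
J.~S. Christiansen, B.~Simon and M.~Zinchenko, \emph{Asymptotics of Chebyshev polynomials, I: subsets of $\mathbb R$}, Invent. Math. \textbf{208} (2017), 217--245.

\bibitem{Faber}
G.~Faber, \emph{\"Uber Tschebyscheffsche Polynome}, J. Reine Angew. Math. \textbf{150} (1920), 79--106.

\bibitem{Forster}
O.~Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

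\bibitem{Gamelin}
T.~W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{Heins}
M.~Heins, \emph{Hardy Classes on Riemann Surfaces}, Lecture Notes in Mathematics 98, Springer, 1969.

\bibitem{Lahiry}
S.~Lahiry, \emph{Extremal functions and Widom factors on compact Riemann surfaces}, arXiv:2607.21260 (2026).

\bibitem{LM}
N.~Levenberg and S.~Ma'u, \emph{Pluripotential theory on algebraic curves}, arXiv:2601.07639 (2026).

\bibitem{Ransford}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Read}
A.~H. Read, \emph{A converse of Cauchy's theorem and applications to extremal problems}, Acta Math. \textbf{100} (1958), 1--22.

\bibitem{Royden}
H.~L. Royden, \emph{The boundary values of analytic and harmonic functions}, Math. Z. \textbf{78} (1962), 1--24.

\bibitem{Rumely}
R.~Rumely, \emph{The Fekete--Szeg\H{o} theorem with local rationality conditions on curves}, arXiv:1203.1213 (2012).

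\bibitem{Widom69}
H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\bibitem{Widom71}
H.~Widom, \emph{$\mathcal H_p$ sections of vector bundles over Riemann surfaces}, Ann. of Math. (2) \textbf{94} (1971), 304--324.

\end{thebibliography}

\end{document}
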